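\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Id}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[QHD systems with arbitrary finite energy data]{Global weak solutions to multidimensional QHD systems with arbitrary finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q35; Secondary: 35Q40, 35D30, 76Y05.}
\keywords{Quantum hydrodynamics, global existence, energy inequality, convex integration, non-quantized vortices}

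\begin{document}

\begin{abstract}
We study the Cauchy problem for the Quantum Hydrodynamics (QHD) system with initial data that need not come from a wave function. We prove that every state of finite mass and energy generates a global weak solution whose energy never exceeds the initial one. No assumption is made on the vacuum set or on the vorticity. The result covers all pressure exponents $\gamma>1$ in $\R^2$ and all $1<\gamma\le2$ in $\R^3$.

These solutions may be rotational and may lose energy. For irrotational data we show that either there is a global irrotational solution conserving the energy, or there are infinitely many finite energy weak solutions. We also construct irrotational, conservative solutions for centrally symmetric data carrying a vortex of arbitrary real circulation.
\end{abstract}

\maketitle

\section{Introduction}

The quantum hydrodynamic system describes an inviscid compressible fluid subject to the Bohm potential, and is a basic model for superfluids and Bose--Einstein condensates. In terms of the mass density $\rho$ and the momentum density $J$ it reads
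\begin{equation}\label{eq:QHD}
\left\{\begin{aligned}
&\partial_t\rho+\diver J=0,\\
&\partial_tJ+\diver\Big(\frac{J\otimes J}{\rho}\Big)+\nabla p(\rho)=\frac12\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big),
\end{aligned}\right.
\end{equation}
for $t>0$ and $x\in\R^d$. Here $p(\rho)=(\gamma-1)f(\rho)$ and $f(\rho)=\rho^\gamma/\gamma$. We always take $d=2$ and $1<\gamma<\infty$, or $d=3$ and $1<\gamma<3$. Writing $J=\sqrt\rho\,\Lambda$, the mass and the energy are
\[
M=\int\rho\,dx,\qquad E=\int\frac12|\nabla\sqrt\rho|^2+\frac12|\Lambda|^2+f(\rho)\,dx .
\]

The large data theory of finite energy solutions has so far relied on the nonlinear Schr\"odinger equation. Antonelli and Marcati \cite{AM1,AM2} constructed global weak solutions when $\rho_0=|\psi_0|^2$ and $J_0=\operatorname{Im}(\bar\psi_0\nabla\psi_0)$ for some $\psi_0\in H^1$. Antonelli, Marcati and Zheng recovered $\psi_0$ from the hydrodynamic data, first in one dimension \cite{AMZ1} and then in higher dimensions \cite{AMZ}. Their main two-dimensional result \cite[Theorem 1]{AMZ} assumes that $\rho_0$ is continuous, that its zeros are isolated, and that the vorticity is a sum of Dirac masses at these zeros with weights in $2\pi\Z$. Bianchini \cite{Bia} obtained the lifting to a wave function for general vacuum sets, again under a quantization condition.

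This method cannot go beyond quantized data. A state generated by a wave function has quantized circulation and satisfies the generalized irrotationality condition
\begin{equation}\label{eq:gic}
\nabla\wedge J=2\nabla\sqrt\rho\wedge\Lambda .
\end{equation}
The aim of this paper is to solve \eqref{eq:QHD} in the whole energy space.

\subsection{Global existence for arbitrary data}

By a \emph{state} we mean a pair $(\rho,J)$ with $\sqrt\rho\in H^1(\R^d)$ and $J=\sqrt\rho\,\Lambda$, where $\Lambda\in L^2(\R^d)$ vanishes a.e.\ on $\{\rho=0\}$. Weak solutions are introduced in Definition \ref{def:sol}.

\begin{thm}[Global existence of finite energy weak solutions]\label{thm:main}
Let $d=2$ and $1<\gamma<\infty$, or $d=3$ and $1<\gamma\le2$. For every state $(\rho_0,J_0)$ there is a global weak solution to \eqref{eq:QHD} with this initial datum such that
\begin{equation}\label{eq:ineq}
M(t)=M(0),\qquad E(t)\le E(0)\qquad\text{for all }t\ge0 .
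\end{equation}
Moreover $(\sqrt\rho,\Lambda)(t)\to(\sqrt{\rho_0},\Lambda_0)$ in $H^1\times L^2$ as $t\to0$.
\end{thm}

The Gross--Pitaevskii exponent $\gamma=2$ is included in both dimensions. For the remaining exponents we obtain \eqref{eq:ineq} up to an arbitrarily small error.

\begin{thm}\label{thm:excess}
Let $d=2$ and $1<\gamma<\infty$, or $d=3$ and $1<\gamma<3$. Let $\sigma:(0,\infty)\to(0,\infty)$ be non-decreasing. Every nonzero state is the initial datum of infinitely many global weak solutions with $E(t)\le E(0)+\sigma(t)$ for all $t>0$.
\end{thm}

\subsection{Irrotationality and conservation of energy}

In \cite{AMZ} condition \eqref{eq:gic} is part of the definition of weak solution. We do not include it, and for general data we cannot. Indeed, by Lemma \ref{lem:strong}, a solution satisfying \eqref{eq:ineq} is strongly continuous at $t=0$, so if it obeys \eqref{eq:gic} at almost every time then so does its datum. The next result shows that irrotationality and conservation of energy can be lost only together with uniqueness.

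\begin{thm}\label{thm:alt}
Under the assumptions of Theorem \ref{thm:main}, at least one of the following holds.
\begin{itemize}
\item[(i)] There is a global weak solution with $E(t)=E(0)$ for all $t$, which satisfies \eqref{eq:gic} at all times if the datum does.
\item[(ii)] There are infinitely many global weak solutions satisfying \eqref{eq:ineq}.
\end{itemize}
\end{thm}

Quantization is not necessary for existence even within the class of solutions of \cite{AMZ}.

\begin{thm}[A vortex of arbitrary circulation]\label{thm:vortex}
Let $d=2$, $\gamma>1$ and $\alpha\in\R\setminus\Z$. Let $(\rho_0,J_0)$ be a state with $\rho_0$ even and $J_0$ odd. Assume that $\rho_0$ is continuous, that its zero set $V=\{0\}\cup\{x_j\}$ is discrete, and that $v_0=J_0/\rho_0\in L^1_{loc}$ satisfies
\[
\nabla\wedge v_0=2\pi\alpha\,\delta_0+2\pi\sum_jk_j\delta_{x_j},\qquad k_j\in\Z .
\]
Then there is a global weak solution with this datum which conserves the energy and satisfies \eqref{eq:gic} at all times.
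\end{thm}

\begin{rem}
Three points remain open. We do not prove Theorem \ref{thm:main} for $d=3$ and $2<\gamma<3$. We do not know whether an energy conserving solution exists for every datum. We also do not know whether every datum satisfying \eqref{eq:gic} has a solution satisfying both \eqref{eq:gic} and \eqref{eq:ineq}.
\end{rem}

We now discuss related work and the method. Convex integration, introduced for the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS}, was applied to the Euler--Korteweg and QHD systems by Donatelli, Feireisl and Marcati \cite{DFM}. On the torus they obtain infinitely many weak solutions for smooth data, but in general the energy jumps up at $t=0$, and the energy inequality is reached only for specially constructed data. Generalized solutions, in which the equations hold up to a defect, are studied for instance in \cite{BGL,EGL}. Non-quantized solutions are at the center of Wallstrom's objection to the Madelung equations; stationary examples are given in \cite{RP}.

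For the incompressible Euler equations on the torus, admissible weak solutions were constructed for a dense set of data in \cite{SW}, and very recently for all $L^2$ data in \cite{Adm}. Theorem \ref{thm:main} is a compressible and dispersive counterpart of the latter result, and we claim no priority for the part of our argument that rests on convexity alone. For the isentropic Euler system, Chen, Vasseur and Yu \cite{CVY} treat a dense set of data when $\gamma\le1+2/d$; see also \cite{BM}. We follow \cite{CVY} in using convex combinations of subsolutions and general positive Reynolds stresses. Restarting a generalized solution in order to discard its defect is a familiar device in the theory of semiflow selections, see \cite{BFH}.

Our proof starts from a subsolution. If its energy defect vanishes, it is a solution. Otherwise we restart it along a sequence of times decreasing to the first appearance of the defect, and average the results. We want this average to dissipate energy immediately, so that it can be smoothed and turned into exact solutions.

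The main difficulty is that averaging creates a pressure defect. For $\gamma>1+2/d$, realizing this defect by oscillations of the momentum costs more energy than the averaging saves. This is also the origin of the restriction in \cite{CVY}. We overcome it by keeping each restarted subsolution close to the original one, paying for any deviation with new dissipation. For $\gamma\le2$ the dissipation comes from the convexity of the internal energy. For $d=2$ and $\gamma>2$ it comes from the quantum term: averaging over Galilean boosts lowers the Fisher information substantially whenever the density has high peaks. A second difficulty is that on $\R^d$ one cannot make the Reynolds stress positive by adding a constant. Galilean averages resolve this as well.

Section \ref{sec:prel} collects definitions and elementary facts. Subsolutions are constructed in Section \ref{sec:sub}, and Section \ref{sec:diss} contains the key dissipation estimate. In Section \ref{sec:ci} we pass to exact solutions and prove Theorems \ref{thm:main}--\ref{thm:alt}. Theorem \ref{thm:vortex} is proved in Section \ref{sec:vortex}.

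\section{Notations and Preliminaries}\label{sec:prel}

For a state $U=(\rho,J)$ we write $a=\sqrt\rho$ and
\begin{gather*}
S(U)=\Lambda\otimes\Lambda+\nabla a\otimes\nabla a,\qquad I(\rho)=\frac12\int|\nabla a|^2,\\
K(U)=\frac12\int\tr S(U),\qquad F(\rho)=\int f(\rho),
\end{gather*}
so that $E(U)=K(U)+F(\rho)$. For $e\in\R^d$ and $0\le\varphi\in C_c^\infty$,
\[
\int\varphi\,e\cdot S(U)e=\sup_{b,c\in C_c^\infty}\int\varphi\,\big(2b\,e\cdot J+c\,e\cdot\nabla\rho-(b^2+c^2)\rho\big).
\]
Hence $S$ is convex in $U$ for the order of symmetric matrices, and lower semicontinuous for convergence in $\mathcal D'$. The functionals $I$, $K-I$ and $E$ are likewise convex and lower semicontinuous.

\begin{lem}\label{lem:strong}
Let $U_n$ and $U$ be states of the same mass with $U_n\to U$ in $\mathcal D'$ and $\limsup E(U_n)\le E(U)$. Then $(a_n,\Lambda_n)\to(a,\Lambda)$ in $H^1\times L^2$. In particular \eqref{eq:gic} passes to the limit.
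\end{lem}

\begin{proof}
We have $a_n\rightharpoonup a$ in $H^1$, with strong convergence in $L^2$ because the masses agree. Any weak limit point $\Lambda^*$ of $\Lambda_n$ satisfies $a\Lambda^*=J$, so $\Lambda^*=\Lambda$ on $\{a>0\}$. Each term of the energy is lower semicontinuous. The assumption therefore forces $\Lambda^*=\Lambda$ and the convergence of the norms.
\end{proof}

\begin{defn}\label{def:sol}
A \emph{subsolution} on a time interval is a triple $W=(\rho,J,\Sigma)$ with the following properties. The pair $U(t)=(\rho,J)(t)$ is a state for every $t$, has bounded mass and energy, and is continuous in $t$ with values in $\mathcal D'$. The stress $\Sigma$ is a bounded, weakly-$*$ measurable function of $t$ with values in finite symmetric matrix measures. Finally, in the sense of distributions,
\begin{equation}\label{eq:lin}
\partial_t\rho+\diver J=0,\qquad\partial_tJ+\diver\Sigma=\tfrac14\nabla\Delta\rho,
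\end{equation}
and the \emph{defect} $R=\Sigma-S(U)-p(\rho)\Id$ is positive semidefinite. If $R=0$ we call $(\rho,J)$ a \emph{weak solution} to \eqref{eq:QHD}.
\end{defn}

For $R=0$ this is the usual weak formulation of \eqref{eq:QHD}. We write $E(W(t))$ for $E(U(t))$. The \emph{total energy} of a subsolution is
\begin{equation}\label{eq:tot}
\cE_W(t)=E(W(t))+\frac12\tr R(t)(\R^d)=\frac12\tr\Sigma(t)(\R^d)-\kappa F(\rho(t)),
\end{equation}
where
\[
\kappa=\frac d2(\gamma-1)-1 .
\]
Inequalities for $\cE_W$ are meant for almost every time.

The mass of a subsolution is constant, since $J\in L^\infty_tL^1_x$. The function $t\mapsto E(W(t))$ is lower semicontinuous, so $\cE_W\le e$ on an interval implies $E(W(t))\le e$ at every point of its closure. Two subsolutions on adjacent intervals can be concatenated if their states agree at the common endpoint. Since \eqref{eq:lin} is linear and $S,p$ are convex, finite or countable convex combinations of uniformly bounded subsolutions are subsolutions.

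We also have, for some $\vartheta=\vartheta(d,\gamma)>0$ and a constant $C$ depending only on bounds for mass and energy,
\begin{equation}\label{eq:holder}
\|\rho(t,\cdot+y)-\rho(t',\cdot)\|_{L^\gamma}\le C\big(|y|^\vartheta+|t-t'|^\vartheta\big).
\end{equation}
Indeed $\nabla\rho$ and $J$ are bounded in $L^1$. Mollifying the continuity equation at scale $|t-t'|^{1/2}$ gives the bound $C(|y|+|t-t'|^{1/2})$ in $L^1$. We then interpolate with the Sobolev bound for $\rho$ in some $L^q$, $q>\gamma$.

Next we introduce Galilean averages. Let $\phi$ be a radial probability density with $y\phi(y)=-\nabla\Pi(y)$. We use two choices: the standard Gaussian, for which $\Pi=\phi$, and $\phi=c\,e^{-\langle y\rangle}$ with $\langle y\rangle=(1+|y|^2)^{1/2}$, for which $\Pi=(1+\langle y\rangle)\phi$.

\begin{lem}[Galilean averages]\label{lem:gal}
Let $W$ be a subsolution of mass $M$ on $[\tau,T]$. Let $\ell\ge0$ be convex on $[\tau,T]$, with $\ell(\tau)=0$ and $\ddot\ell$ bounded. For $y\in\R^d$ let $(\rho^y,J^y,\Sigma^y)(t,x)$ be the value at $(t,x-\ell(t)y)$ of
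\[
\big(\rho,\ J+\dot\ell\rho y,\ \Sigma+\dot\ell(J\otimes y+y\otimes J)+\dot\ell^2\rho\,y\otimes y\big).
\]
Define $W_\ell=(\rho_\ell,J_\ell,\Sigma_\ell)$ by
\[
(\rho_\ell,J_\ell)=\int(\rho^y,J^y)\,\phi\,dy,\qquad\Sigma_\ell=\int\Sigma^y\phi\,dy+\ell\ddot\ell\Big(\int\rho^y\,\Pi\,dy\Big)\Id .
\]
Then $W_\ell$ is a subsolution with the same state as $W$ at time $\tau$. Its defect satisfies $R_\ell\ge\ell\ddot\ell\rho_\ell\Id$, and
\begin{equation}\label{eq:galen}
\tr\Sigma_\ell(\R^d)=\tr\Sigma(\R^d)+M(\dot\ell^2+\ell\ddot\ell)\int|y|^2\phi\,dy .
\end{equation}
\end{lem}

\begin{proof}
The triple $(\rho^y,J^y,\Sigma^y)$ solves \eqref{eq:lin} with the additional force $\ddot\ell\,y\rho^y$, and its defect is a translate of $R$. Integration by parts in $y$ gives
\[
\int\ddot\ell\,y\rho^y\phi\,dy=-\ell\ddot\ell\,\nabla_x\int\rho^y\,\Pi\,dy,
\]
so $W_\ell$ solves \eqref{eq:lin}. The bound on $R_\ell$ follows from Jensen's inequality and $\Pi\ge\phi$. The remaining claims follow from $\int y\phi=0$ and $\int|y|^2\phi=d\int\Pi$.
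\end{proof}

\section{Existence of subsolutions}\label{sec:sub}

We use a Galerkin scheme which moves the state only by diffeomorphisms and by changes of the velocity potential. It therefore applies directly to rough data and preserves \eqref{eq:gic}.

\begin{prop}\label{prop:sub}
Let $U_0$ be a state of energy $E_0$. There is a subsolution $W$ on $[0,\infty)$ with initial state $U_0$ and $\cE_W\le E_0$. If $U_0$ satisfies \eqref{eq:gic}, then so does $U(t)$ at every time at which $E(W(t))=E_0$.
\end{prop}

\begin{proof}
For $\Phi=(\zeta,\varphi)$ and $\Xi=(u,\mu)$ in $C_c^\infty(\R^d;\R^d\times\R)$ set
\begin{align*}
\langle U,\Phi\rangle&=\int J\cdot\zeta+\rho\varphi,\\
\cF_U(\Phi)&=\int(S(U)+p(\rho)\Id):\nabla\zeta-\tfrac14\rho\,\Delta\diver\zeta+J\cdot\nabla\varphi,\\
\Omega_U(\Xi,\Phi)&=\int J\cdot(u\cdot\nabla\zeta-\zeta\cdot\nabla u)+\rho\,(u\cdot\nabla\varphi-\zeta\cdot\nabla\mu).
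\end{align*}
The form $\Omega_U$ is antisymmetric. Given $\Xi(t)=(u,\mu)(t)$, let $X(t)$ be the flow of $u$, let $h(t)=-\int_0^t\mu\circ X$, and define a state $U(t)$ by
\begin{equation}\label{eq:orbit}
a\circ X=\frac{a_0}{\sqrt{\det DX}},\qquad\Lambda\circ X=\frac{DX^{-T}(\Lambda_0+a_0\nabla h)}{\sqrt{\det DX}} .
\end{equation}
Equivalently,
\begin{gather*}
\partial_ta+u\cdot\nabla a+\tfrac12a\diver u=0,\\
\partial_t\Lambda+u\cdot\nabla\Lambda+\tfrac12\Lambda\diver u+\textstyle\sum_k\Lambda_k\nabla u_k+a\nabla\mu=0 .
\end{gather*}
The mass is constant, and integration by parts gives
\begin{equation}\label{eq:two}
\frac d{dt}\langle U,\Phi\rangle=\Omega_U(\Xi,\Phi),\qquad\frac d{dt}E(U)=-\cF_U(\Xi).
\end{equation}
These identities hold for smooth $(a_0,\Lambda_0)$, and hence by density in $H^1\times L^2$.

Condition \eqref{eq:gic} reads $d(a\lambda)=2\,da\wedge\lambda$ for the one-form $\lambda=\Lambda\cdot dx$. It is invariant under pull-back by diffeomorphisms, under $(a,\lambda)\mapsto(ga,g\lambda)$ with $g>0$ smooth, and under $\lambda\mapsto\lambda+a\,dh$. It is therefore preserved by \eqref{eq:orbit}.

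Let $Z_1\subset Z_2\subset\dots$ be finite dimensional subspaces of $C_c^\infty(\R^d;\R^d\times\R)$ whose union is dense for the $C^3$ norm. For a state $U$ define $\Xi=\Xi(U)\in Z_n$ by
\begin{equation}\label{eq:galerkin}
\Omega_U(\Xi,\Phi)+\tfrac1n(\Xi,\Phi)_{L^2}=\cF_U(\Phi)\qquad\text{for all }\Phi\in Z_n .
\end{equation}
This system is uniquely solvable by antisymmetry. After the change of variables \eqref{eq:orbit}, the coefficients of $\Omega_U$ and $\cF_U$ are locally Lipschitz functions of $(X-\mathrm{id},h)\in C^2_b\times C^1_b$, as long as $\inf\det DX>0$. Thus $\dot X=u\circ X$, $\dot h=-\mu\circ X$, with $(u,\mu)=\Xi(U)$, is a locally well-posed ODE. We call $U_n(t)$ the corresponding states and $\Xi_n=\Xi(U_n)$.

Taking $\Phi=\Xi_n$ in \eqref{eq:galerkin} and using \eqref{eq:two}, we find
\[
E(U_n(t))+\frac1n\int_0^t\|\Xi_n\|_{L^2}^2=E_0 .
\]
In particular $\cF_{U_n}$ is bounded, so $\Xi_n$ is bounded in $Z_n$ and the solution is global. For $\Phi\in Z_n$ we obtain
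\[
\Big|\langle U_n(t)-U_n(t'),\Phi\rangle-\int_{t'}^t\cF_{U_n}(\Phi)\Big|\le\|\Phi\|_{L^2}\Big(\frac{E_0|t-t'|}n\Big)^{1/2}.
\]

By the Arzel\`a--Ascoli theorem and weak compactness, along a subsequence, $U_n(t)\to U(t)$ in $\mathcal D'$ locally uniformly in $t$, and $S(U_n)+p(\rho_n)\Id$ converges weakly-$*$ to some $\Sigma$. The limit solves \eqref{eq:lin}, and $R\ge0$ by lower semicontinuity. It has the same mass as $U_n$, so $\rho_n(t)\to\rho(t)$ in $L^1$, and hence in $L^\gamma$, for every $t$. We may then pass to the limit in
\[
\frac12\int\tr\big(S(U_n)+p(\rho_n)\Id\big)\le E_0+\kappa F(\rho_n)
\]
to get $\cE_W\le E_0$. The last assertion follows from Lemma \ref{lem:strong}.
\end{proof}

To \emph{restart} a subsolution $W$ at time $\tau$ means to replace it, for $t\ge\tau$, by the subsolution that Proposition \ref{prop:sub} associates with its state at time $\tau$. After the restart the total energy is at most $E(W(\tau))$.

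\section{Dissipation along a reference subsolution}\label{sec:diss}

In this section we fix $M>0$ and $E_*>0$. Constants denoted by $C$ depend only on $d,\gamma,M,E_*$. Let $T\le1$, and let $\overline W=(\bar\rho,\bar J,\overline\Sigma)$ be a subsolution on $[0,T]$ of mass $M$ with $\cE_{\overline W}\le E_0\le E_*$.

By \eqref{eq:tot}, the total energy is convex in $W$ if $\kappa\le0$, but concave if $\kappa>0$. We therefore introduce
\[
B(\rho)=\int f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)\,dx\ge0,\qquad\cL_W=\cE_W+\max\{\kappa,0\}\,B(\rho).
\]
Then $\cE_W\le\cL_W$, with equality for $W=\overline W$. Moreover $\cL_W$ is always convex in $W$, because for $\kappa>0$ it is the affine functional
\begin{equation}\label{eq:affine}
\cL_W=\frac12\tr\Sigma(\R^d)-\kappa F(\bar\rho)-\kappa\int f'(\bar\rho)(\rho-\bar\rho).
\end{equation}

\begin{prop}\label{prop:track}
Let $d,\gamma$ be as in Theorem \ref{thm:main}. There is $T_*=T_*(d,\gamma,M,E_*)\in(0,1]$ with the following property. If $T\le T_*$, $\tau_0\in[0,T)$ and
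\[
\eta:=E_0-E(\overline W(\tau_0))>0,
\]
then there is a subsolution $W$ on $[0,T]$, equal to $\overline W$ on $[0,\tau_0]$, such that $\esssup_{(\tau_0,T)}\cL_W<E_0$.
\end{prop}

The essential point is that $T_*$ does not depend on $\eta$. If $\kappa\le0$ it suffices to restart $\overline W$ at $\tau_0$. We treat the remaining cases separately.

\subsection{The case $\kappa>0$, $\gamma\le2$}

We first note that
\begin{equation}\label{eq:breg}
B\big(c\rho+(1-c)\bar\rho\big)\le c^\gamma B(\rho)\qquad\text{for }0\le c\le1 .
\end{equation}
This is clear where $\bar\rho=0$. Elsewhere we may take $\bar\rho=1$ by homogeneity. Let $b(c)$ be the integrand on the left and $x=c\rho+1-c$. Then
\[
cb'(c)-\gamma b(c)=1+(\gamma-1)(x-1)-x^{\gamma-1}\ge0
\]
by concavity of $x^{\gamma-1}$. Hence $c^{-\gamma}b(c)$ is non-decreasing, which proves \eqref{eq:breg}.

In the range considered we have $\kappa<\gamma-1$. Fix $\theta\in(\kappa/(\gamma-1),1)$, and then $c<1$ so close to $1$ that
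\begin{equation}\label{eq:c}
c+(c-c^\gamma)\,\theta/\kappa\ge1 .
\end{equation}
This is possible because the left side equals $1$ at $c=1$ and has negative derivative there.

Call a pair $(W,\tau)$ \emph{good} if $W=\overline W$ on $[0,\tau_0]$ and
\[
\esssup_{(\tau_0,\tau)}\cL_W<E_0,\qquad\cE_W\le E_0-\eta\ \text{ on }(\tau,T),\qquad\kappa B(\rho(\tau))\le c^\gamma\theta\eta .
\]
Restarting $\overline W$ at $\tau_0$ gives a good pair with $\tau=\tau_0$.

Given a good pair, let $\tau'$ be the first time in $[\tau,T)$ at which $\kappa B(\rho)=\theta\eta$, and let $\tau'=T$ if there is none. On $(\tau,\tau')$ we have $\cL_W\le E_0-(1-\theta)\eta$. If $\tau'=T$ we are done. Otherwise let $W_c=cW+(1-c)\overline W$, with density $\rho_c$. The convexity of $K$, together with \eqref{eq:breg} and \eqref{eq:c}, gives at time $\tau'$
\[
E(W_c)\le cE(W)+(1-c)E(\overline W)-\big(cB(\rho)-B(\rho_c)\big)\le E_0-c\eta-(c-c^\gamma)\frac{\theta\eta}\kappa\le E_0-\eta .
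\]
Also $\kappa B(\rho_c(\tau'))\le c^\gamma\theta\eta$, and $\esssup_{(\tau_0,\tau')}\cL_{W_c}<E_0$ by \eqref{eq:affine}. Restarting $W_c$ at $\tau'$ thus gives a good pair with time $\tau'$.

Between $\tau$ and $\tau'$ the quantity $\kappa B$ increases by at least $(1-c^\gamma)\theta\eta$. By \eqref{eq:holder}, $\tau'-\tau$ is bounded below by a positive number independent of the pair. We therefore reach $T$ in finitely many steps, and the proposition holds with $T_*=1$.\qed

\subsection{The case $d=2$, $\gamma>2$}

We measure the distance between two densities by the jointly convex functional
\[
Y(\rho_1,\rho_2)=\int\frac{(\rho_1-\rho_2)^2}{\rho_1+\rho_2}\,dx .
\]
It satisfies $\|a_1-a_2\|_{L^2}^2\le Y(\rho_1,\rho_2)\le2\|a_1-a_2\|_{L^2}^2$. In particular, if $I(\rho)\le E_*$, then
\begin{equation}\label{eq:transl}
Y(\rho(\cdot-y),\rho)\le C|y|^2 .
\end{equation}
For two states we also set
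\[
G(U_1,U_2)=\tfrac12K(U_1)+\tfrac12K(U_2)-K\big(\tfrac12(U_1+U_2)\big)\ge0 .
\]
The next lemma is a variant of the usual relative entropy computation for two continuity equations.

\begin{lem}\label{lem:Y}
For any two subsolutions of mass $M$ and any $t'<t$,
\[
Y(\rho_1,\rho_2)(t)\le Y(\rho_1,\rho_2)(t')+8\int_{t'}^tG(U_1,U_2).
\]
\end{lem}

\begin{proof}
We convolve both subsolutions with a Gaussian. This preserves the continuity equations. As the variance tends to zero, $K$ converges boundedly, by convexity and lower semicontinuity, and $Y$ converges too. We may thus assume that the densities are positive and smooth in $x$, with $\diver J_i$ bounded in $L^1$.

Put $v_i=J_i/\rho_i$, $\theta=\rho_1/(\rho_1+\rho_2)$, $m=\rho_1\rho_2/(\rho_1+\rho_2)$ and $w=\frac12\nabla\log(\rho_1/\rho_2)$. Then
\[
G=\frac14\int m\big(|w|^2+|v_1-v_2|^2\big),\qquad|\nabla\theta|=2\theta(1-\theta)|w|\le\tfrac12|w| .
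\]
The integrand of $Y$ is $(\rho_1+\rho_2)(2\theta-1)^2$. Its partial derivatives in $\rho_1$ and $\rho_2$ are bounded, and their spatial gradients are $8(1-\theta)\nabla\theta$ and $-8\theta\nabla\theta$. Hence
\[
\frac{dY}{dt}=8\int m\,\nabla\theta\cdot(v_1-v_2)\le4\int m|w||v_1-v_2|\le8G.\qedhere
\]
\end{proof}

The following lemma is where the quantum term and the dimension enter.

\begin{lem}\label{lem:B}
Let $d=2$ and $\gamma>2$. Let $\rho,\bar\rho$ have mass $M$ and satisfy $I(\rho),I(\bar\rho)\le E_*$. Suppose that for some $\ell>0$ and $\Gamma\ge1$,
\[
I(\bar\rho)-I(e^{\ell^2\Delta/2}\bar\rho)\le\Gamma\ell^2 .
\]
Then $B(\rho)\le C\big(\Gamma^{1/4}\,Y(\rho,\bar\rho)+\ell^2\big)$.
\end{lem}

\begin{proof}
Let $\varrho_s=e^{s\Delta/2}\bar\rho$ and $u=\log\varrho_s$. We use the classical identity for the Fisher information along the heat flow (see \cite{Vil}),
\[
-\frac d{ds}I(\varrho_s)=\frac18\int\varrho_s|\nabla^2u|^2 .
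\]
Moreover
\[
\int\varrho_s|\nabla u|^4=-\int\varrho_s\big(|\nabla u|^2\Delta u+2\nabla u\cdot\nabla^2u\,\nabla u\big),
\]
so that $\int\varrho_s|\nabla u|^4\le C\int\varrho_s|\nabla^2u|^2$ by the Cauchy--Schwarz inequality. All these integrals converge for $s>0$, since by Jensen's inequality $|\nabla^k\varrho_s|^q\varrho_s^{1-q}$ is integrable for all $k,q\ge1$. Consequently there is $s\in(0,\ell^2)$ with
\[
\|\nabla\varrho_s^{1/4}\|_{L^4}^4\le C\Gamma .
\]

The function $g=\varrho_s^{1/4}$ is bounded in $L^q$ for every $4\le q<\infty$. The Gagliardo--Nirenberg inequality reads $\|g\|_{L^\infty}\le C\|g\|_{L^q}^{1-\epsilon}\|\nabla g\|_{L^4}^\epsilon$ with $\epsilon=4/(q+4)$. Taking $q$ large, we find that $L=\|\sqrt{\varrho_s}\|_{L^\infty}$ satisfies
\[
L^{2\gamma-2}\le C\Gamma^{1/4}.
\]

By convexity of $Y$ and \eqref{eq:transl}, $\|\bar a-\sqrt{\varrho_s}\|_{L^2}^2\le C\ell^2$. Hence $r_1=(\bar a-L)_+$ and $r_2=(a-L)_+$ are bounded in $H^1$ and satisfy
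\[
\|r_1\|_{L^2}^2+\|r_2\|_{L^2}^2\le C\big(\ell^2+Y(\rho,\bar\rho)\big).
\]
Where $\max\{a,\bar a\}\le2L$, the integrand of $B$ is at most $CL^{2\gamma-2}(a-\bar a)^2$, because $\gamma\ge2$. Elsewhere it is at most $C(r_1^{2\gamma}+r_2^{2\gamma})$. We conclude by the inequality $\|r\|_{L^{2\gamma}}^{2\gamma}\le C\|r\|_{L^2}^2\|\nabla r\|_{L^2}^{2\gamma-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:track} for $d=2$, $\gamma>2$]
We write $Y_W$ for $Y(\rho,\bar\rho)$ and put $s_n=16^n\eta/2$. We will define times $\tau_0\le\tau_1\le\dots$ and subsolutions $W_0,W_1,\dots$, all equal to $\overline W$ on $[0,\tau_0]$.

\emph{Step 1: boosts.} Once $\tau_i$ is known, let $V_i$ be the subsolution which equals $\overline W$ on $[0,\tau_i]$ and is afterwards its Gaussian Galilean average with
\[
\ell_i(t)=\Big(\frac{s_i}{2M}\Big)^{1/2}(t-\tau_i).
\]
Set $g_i=I(\bar\rho)-I(e^{\ell_i^2\Delta/2}\bar\rho)\ge0$. For $t\ge\tau_i$ we have
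\begin{gather}
\cL_{V_i}\le E_0+\frac{s_i}2+\kappa\int B\big(\bar\rho(\cdot-\ell_iy)\big)\phi(y)\,dy,\label{eq:V1}\\
E(V_i(t))\le E_0+\frac{s_i}2-g_i(t),\qquad Y_{V_i}\le C_0s_i(t-\tau_i)^2,\label{eq:V2}
\end{gather}
with $C_0=C_0(M,E_*)$. Here \eqref{eq:V1} follows from \eqref{eq:galen}, \eqref{eq:affine} and the translation invariance of $F$. The bounds \eqref{eq:V2} follow from the convexity of $K-I$, $F$ and $Y$, and from \eqref{eq:transl}.

\emph{Step 2: the induction.} Let $A=\max\{400,2C_0\}$ and $y_n(t)=\sum_{m\le n}s_m(t-\tau_m)$. The induction hypotheses at stage $n$ are:
\begin{itemize}
\item[(a)] $\cE_{W_n}\le E_0-2s_n$ on $(\tau_n,T)$, and $Y_{W_n}(\tau_n)\le Ay_n(\tau_n)$;
\item[(b)] for $m<n$, on $(\tau_m,\tau_{m+1})$ we have $\cL_{W_n}\le E_0-4^{m-n}s_m$, and $\cL_{V_i}\le E_0+s_m$ for all $i\le m$.
\end{itemize}
They hold for $n=0$ if $W_0$ is $\overline W$ restarted at $\tau_0$. Given $W_n$, consider the convex combination
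\[
Z=\frac12W_n+\frac18\sum_{i\le n}4^{i-n}V_i+c_n\overline W,\qquad c_n=\frac12-\frac18\sum_{i\le n}4^{i-n}\ge\frac13 .
\]
Let $\tau_{n+1}$ be the first time in $[\tau_n,T)$ at which $E(Z(t))\le E_0-2s_{n+1}$. The set of such times is closed by lower semicontinuity. If it is empty we set $\tau_{n+1}=T$.

\emph{Step 3: estimates on $(\tau_n,\tau_{n+1})$.} The combination $Z$ contains $\frac12(W_n+\overline W)$ with weight $\frac23$. Hence, by convexity and \eqref{eq:V2}, on this interval
\[
E_0-32s_n<E(Z(t))\le E_0-\frac23G(W_n,\overline W)-\frac18\sum_{i\le n}4^{i-n}g_i+\frac{s_n}{12}.
\]
It follows that
\[
G(W_n,\overline W)\le50s_n,\qquad g_i\le264\cdot4^{n-i}s_n\quad(i\le n).
\]
Lemma \ref{lem:Y} and (a) now give
\begin{equation}\label{eq:Yn}
Y_{W_n}(t)\le Ay_n(t)\qquad\text{on }[\tau_n,\tau_{n+1}].
\end{equation}

Fix $t\in(\tau_n,\tau_{n+1})$. Choose $i\le n$ maximizing $8^{i-n}(t-\tau_i)$, and let $z\in(0,T]$ be the maximum. Then
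\[
y_n(t)\le s_nz\sum_{m\le n}2^{m-n}\le2s_nz,\qquad\ell_m^2\le Cs_nz\quad(m\le n).
\]
For the chosen index, $\ell_i^2=4^{n-i}s_nz^2/(2M)$, so that $g_i\le Cz^{-2}\ell_i^2$. We may thus apply Lemma \ref{lem:B} with $\ell=\ell_i$ and $\Gamma=Cz^{-2}$. We apply it to the density $\rho_n$ of $W_n$, using \eqref{eq:Yn}, and to the translates of $\bar\rho$, using \eqref{eq:transl}. For all $m\le n$ we obtain
\[
B(\rho_n)+\int B\big(\bar\rho(\cdot-\ell_my)\big)\phi(y)\,dy\le C\big(z^{-1/2}s_nz+s_nz\big)\le C_1s_n\sqrt T .
\]
The constant $C_1$ depends only on $\gamma,M,E_*$. Choose $T_*\le1$ with $\kappa C_1\sqrt{T_*}\le1/2$. By (a) and \eqref{eq:V1},
\begin{equation}\label{eq:epoch}
\cL_{W_n}\le E_0-s_n,\qquad\cL_{V_m}\le E_0+s_n\quad(m\le n)\qquad\text{on }(\tau_n,\tau_{n+1}).
\end{equation}

\emph{Step 4: conclusion.} If $\tau_{n+1}=T$, then (b) and \eqref{eq:epoch} show that $W=W_n$ has the required property.

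Otherwise let $W_{n+1}$ be $Z$ restarted at $\tau_{n+1}$. On $(\tau_m,\tau_{m+1})$, $m\le n$, we have $V_i=\overline W$ for $i>m$. Hence (b) and \eqref{eq:epoch} give
\[
\cL_Z\le E_0-\frac124^{m-n}s_m+\frac18\sum_{i\le m}4^{i-n}s_m\le E_0-4^{m-n-1}s_m .
\]
Together with \eqref{eq:epoch}, this is (b) at stage $n+1$. The first part of (a) holds by the definition of $\tau_{n+1}$. For the second part, \eqref{eq:V2} and \eqref{eq:Yn} give at time $\tau_{n+1}$
\[
Y_Z\le\tfrac12Ay_n+C_0y_n\le Ay_n=Ay_{n+1}.
\]

Finally, $\tau_{n+1}<T$ requires $2s_{n+1}\le E_0$. The construction therefore stops after finitely many stages.
\end{proof}

\section{From subsolutions to weak solutions}\label{sec:ci}

We call a subsolution on $[0,T]$ \emph{strict} if it is smooth on $(0,T)\times\R^d$ and satisfies $\rho>0$ and $R>0$ there.

\subsection{Regularization}

\begin{prop}\label{prop:reg}
Let $W$ be a subsolution of positive mass on $[0,T]$, $T\le1$. Let $\sigma:(0,T]\to(0,\infty)$ be non-decreasing. There is a strict subsolution $W^\sharp$ on $[0,T/2]$, with the same initial state as $W$, such that
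\[
\cE_{W^\sharp}(t)\le\esssup_{(t/2,2t)}\cE_W+\sigma(t)\qquad\text{for all }0<t<T/2 .
\]
\end{prop}

\begin{proof}
Call a function \emph{a scale} if it is smooth on $(0,T]$, has bounded positive second derivative, and vanishes at $0$ together with its first derivative. Given any positive function which is continuous or non-decreasing on $(0,T]$, there is a scale lying below it together with its first two derivatives. To find one, choose the second derivative below a positive non-decreasing minorant and integrate twice. In this proof constants may depend on $W$.

\emph{Step 1: smoothing in space.} Let $W_\ell$ be the Galilean average of $W$ with $\phi=c\,e^{-\langle y\rangle}$, where $\ell$ is a scale. By \eqref{eq:holder} and \eqref{eq:galen},
\[
\cE_{W_\ell}\le\cE_W+C(\dot\ell^2+\ell\ddot\ell+\ell^\vartheta).
\]
We fix $\ell$ so that the last term is at most $\frac12\sigma(t/2)$.

For $t>0$ the subsolution $W_\ell$ is smooth in $x$, with derivatives bounded locally uniformly in $t$. Since $|\nabla^k\phi|\le C_k\phi$, we have $0<\rho_\ell\le C\ell^{-d}$ and $|\nabla^k\rho_\ell|\le C_k\ell^{-k}\rho_\ell$. Set
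\[
P(\rho)=\frac{\nabla\rho\otimes\nabla\rho}{4\rho}+p(\rho)\Id,
\]
which is convex in $\rho$. There are positive continuous functions $c(t)$ and $C(t)$ such that, at all times in $[t/2,2t]$,
\begin{equation}\label{eq:space}
\Sigma_\ell\ge\frac{J_\ell\otimes J_\ell}{\rho_\ell}+P(\rho_\ell)+c(t)\rho_\ell\Id,\qquad|P(\rho_\ell)|+|\Delta\rho_\ell|\le C(t)\rho_\ell .
\end{equation}

\emph{Step 2: smoothing in time.} Let $\chi$ be a smooth even probability density supported in $[-1,1]$ and non-increasing in $|z|$. Put $\tilde\chi(z)=\int_z^1z'\chi(z')\,dz'$. Then $\tilde\chi$ is smooth, $0\le\tilde\chi\le\chi$ and $\tilde\chi'=-z\chi$. For a scale $\eps(t)\le t/2$ with $\dot\eps\le1$, set
\[
\omega=(1+z\dot\eps)^2\chi+\eps\ddot\eps\,\tilde\chi,\qquad\delta=3\dot\eps+\eps\ddot\eps,
\]
so that $|\omega-\chi|\le\delta\chi$. With $W_\ell$ evaluated at time $t+z\eps(t)$, define
\begin{gather*}
\rho^\sharp=\int\chi\rho_\ell\,dz,\qquad J^\sharp=\int(1+z\dot\eps)\chi J_\ell\,dz,\\
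\Sigma^\sharp=\int\omega\Sigma_\ell\,dz+\frac14\Big(\int(\chi-\omega)\Delta\rho_\ell\,dz\Big)\Id .
\end{gather*}
These functions are smooth for $t>0$, and $(\rho^\sharp,J^\sharp)$ tends to the initial state of $W$ in $\mathcal D'$ as $t\to0$. The continuity equation is immediate. Since $\int z\chi J_\ell\,dz=\eps\int\tilde\chi\,\partial_tJ_\ell\,dz$, we also have
\[
\partial_tJ^\sharp=\int\omega\,\partial_tJ_\ell\,dz=-\diver\Sigma^\sharp+\tfrac14\nabla\Delta\rho^\sharp .
\]

Because $\ddot\eps\ge0$, the Cauchy--Schwarz inequality gives
\[
\int\omega\,\frac{J_\ell\otimes J_\ell}{\rho_\ell}\,dz\ge\frac{J^\sharp\otimes J^\sharp}{\rho^\sharp}.
\]
Combining this with \eqref{eq:space} and the convexity of $P$, we obtain
\[
R^\sharp\ge\big((1-\delta)c(t)-2\delta C(t)\big)\rho^\sharp\,\Id .
\]
Finally $\int\Delta\rho_\ell\,dx=0$, so \eqref{eq:tot} and \eqref{eq:holder} yield
\[
\cE_{W^\sharp}(t)\le\int\chi\,\cE_{W_\ell}(t+z\eps)\,dz+C(\delta+\eps^\vartheta).
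\]
It remains to choose the scale $\eps$ so small that $R^\sharp>0$ and $C(\delta+\eps^\vartheta)\le\sigma/2$.
\end{proof}

\subsection{Convex integration}

The next statement is a whole space version of results in \cite{DS,DFM,CVY}. We include a short proof.

\begin{prop}\label{prop:ci}
Let $W=(\rho,J,\Sigma)$ be a strict subsolution on $[0,T]$. There are infinitely many weak solutions $(\rho,\tilde J)$ on $[0,T]$, with the same initial state as $W$, such that $E(\rho,\tilde J)(t)\le\cE_W(t)$ for all $0<t<T$.
\end{prop}

\begin{proof}
Let $Q=(0,T)\times\R^d$ and $H=L^2(Q;\rho^{-1}dx\,dt)$, and write $v=J/\rho$. We perturb $(J,\Sigma)$ by pairs $(m,N)\in C_c^\infty(Q)$, with $N$ symmetric, which solve
\[
\diver m=0,\qquad\partial_tm+\diver N=0 .
\]
This preserves \eqref{eq:lin}. It also preserves $\cE_W(t)$ at each time, because $\int\tr N\,dx=\frac d{dt}\int x\cdot m\,dx=0$. The new defect is
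\[
R'=R+N-v\otimes m-m\otimes v-\frac{m\otimes m}\rho .
\]
We claim that there is a sequence of such pairs, with $m\rightharpoonup0$ in $H$, for which
\begin{equation}\label{eq:gain}
R'>0,\qquad\int_Q\tr R'\le\Big(1-\frac1{20d}\Big)\int_Q\tr R .
\end{equation}

Choose a finite union of closed cubes in $Q$ which carries at least half of $\int_Q\tr R$, and subdivide it into small cubes. On one of these let $\rho_c,v_c,R_c$ be the values at the center. Let $r$ be the largest eigenvalue of $R_c$, let $\xi$ be a corresponding unit eigenvector, and let $\nu\perp\xi$ be a unit vector. Take a cutoff $0\le\varphi\le1$ supported in the cube, such that $\varphi^2$ has mean at least $1/2$. With $\Theta=\lambda\,\nu\cdot(x-v_ct)$ and $b^2=\rho_cr/2$, define
\begin{gather*}
\psi=-\lambda^{-3}b\,\varphi\sin\Theta,\qquad u=\xi\,(\nu\cdot\nabla\psi)-\nu\,(\xi\cdot\nabla\psi),\qquad m=\Delta u,\\
N=v_c\otimes m+m\otimes v_c-(\partial_t+v_c\cdot\nabla)(\nabla u+\nabla u^T).
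\end{gather*}
Since $\diver u=0$, the pair $(m,N)$ solves the required equations. As $\lambda\to\infty$,
\[
m=b\,\varphi\,\xi\cos\Theta+O(\lambda^{-1}),\qquad N=v_c\otimes m+m\otimes v_c+O(\lambda^{-1}).
\]
On the cube, therefore, $R'$ differs from
\[
R_c-\frac r2\varphi^2\cos^2\Theta\;\xi\otimes\xi\ \ge\ \frac12R_c
\]
by an error which is uniformly small once the cubes are small and $\lambda$ is large. We add the perturbations over all cubes. Since $r\ge\tr R_c/d$, the integral of the trace decreases by at least $\frac1{16d}\int_Q\tr R$, up to an arbitrarily small error. This proves the claim.

Iterating \eqref{eq:gain}, we obtain strict subsolutions $(\rho,J_n,\Sigma_n)$ with $R_n\to0$ in $L^1(Q)$. We may require $|(J_{n+1}-J_n,J_k)_H|\le2^{-n}$ for all $k\le n$. The quantity $\|J_n\|_H^2+\int_Q\tr R_n$ does not depend on $n$, so $\|J_n\|_H$ converges. For $n>k$,
\[
\|J_n-J_k\|_H^2\le\|J_n\|_H^2-\|J_k\|_H^2+2^{2-k}.
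\]
Hence $J_n\to\tilde J$ in $H$, and $\Sigma_n\to S(\rho,\tilde J)+p(\rho)\Id$ in $L^1(Q)$.

The stresses $\Sigma_n$ are bounded in $L^\infty_tL^1_x$, so $J_n(t)\to\tilde J(t)$ in $\mathcal D'$ uniformly in $t$. Thus $(\rho,\tilde J)$ is a weak solution with the required initial state, and the energy bound follows by lower semicontinuity.

Taking the increments weakly small enough, we can place $\tilde J$ in any given weak neighbourhood of $J$ in $H$. Since $\|\tilde J\|_H>\|J\|_H$, we have $\tilde J\ne J$. Hence there are infinitely many solutions.
\end{proof}

We can now prove the first three theorems.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:alt}]
We may assume $M>0$. Let $E_0$ be the initial energy, and let $T=T_*$ be given by Proposition \ref{prop:track} with $E_*=E_0$. Let $\overline W$ be the subsolution of Proposition \ref{prop:sub}, and set
\[
t_0=\inf\{t\ge0:\ E(\overline W(t))<E_0\}\in[0,\infty].
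\]
On $[0,t_0)$ we have $E(\overline W(t))=E_0\ge\cE_{\overline W}$, so the defect vanishes there. Thus $\overline W$ is a weak solution on $[0,t_0)$ which conserves the energy, and it satisfies \eqref{eq:gic} if the datum does. If $t_0=\infty$ we are in case (i) of Theorem \ref{thm:alt}.

Suppose $t_0<\infty$, and translate time so that $t_0=0$. There are times $t_j\in[0,T)$, $j\ge1$, with $t_j\to0$ and $E(\overline W(t_j))<E_0$. Proposition \ref{prop:track} gives subsolutions $W_j$ on $[0,T]$, with the same initial state as $\overline W$, and numbers $\eta_j\in(0,E_0]$ such that
\[
\cL_{W_j}\le E_0-\eta_j\mathbf 1_{(t_j,T)} .
\]
By convexity of $\cL$, the subsolution $W=\sum_j2^{-j}W_j$ satisfies
\[
\cE_W(t)\le\cL_W(t)\le E_0-s(t),\qquad s(t)=\sum_{j:\,t_j<t}2^{-j}\eta_j .
\]
The function $s$ is non-decreasing and positive for $t>0$. Proposition \ref{prop:reg} with $\sigma(t)=s(t/2)$ yields a strict subsolution on $[0,T/2]$ whose total energy is at most $E_0$. Proposition \ref{prop:ci} then gives infinitely many weak solutions on $[0,T/2]$ with $E(t)\le E_0$.

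In the original time variable we have found infinitely many weak solutions on $[0,t_0+T/2]$. Their final states have mass $M$ and energy at most $E_*$. We can therefore repeat the argument from each of them with the same $T$, advancing by at least $T/2$ at each step. This gives case (ii).

In both cases, the strong convergence as $t\to0$ follows from Lemma \ref{lem:strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Propositions \ref{prop:sub}, \ref{prop:reg} and \ref{prop:ci} hold in the full range of $\gamma$. Applied with $T=1$ and $\sigma/2$, they give infinitely many weak solutions on $[0,1/2]$ with $E(t)\le E(0)+\sigma(t)/2$. For $n\ge1$ we continue each of them to $[n/2,(n+1)/2]$ in the same way, allowing the constant excess $2^{-n-1}\sigma(1/2)$. For $t\ge1/2$ the total excess is at most $\sigma(1/2)\le\sigma(t)$.
\end{proof}

\section{A vortex with non-quantized circulation}\label{sec:vortex}

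A state with non-quantized circulation can be lifted to a wave function in an Aharonov--Bohm field. In general the magnetic flux exerts a force on the fluid \cite{KR}, which violates the momentum equation. Under central symmetry this force vanishes.

\begin{proof}[Proof of Theorem \ref{thm:vortex}]
Let $\mathcal A=\alpha x^\perp/|x|^2$ and $D=\nabla+i\mathcal A$, and let
\[
\mathcal H=\{\psi\in H^1_{loc}(\R^2\setminus\{0\}):\ \psi,\,D\psi\in L^2\}.
\]
Expanding in Fourier series on circles gives the Hardy inequality of Laptev and Weidl \cite{LW},
\begin{equation}\label{eq:hardy}
\operatorname{dist}(\alpha,\Z)^2\int\frac{|\psi|^2}{|x|^2}\le\int|D\psi|^2 .
\end{equation}
Hence $\mathcal H\subset H^1(\R^2)$, and $\mathcal H$ is the form domain of the Friedrichs realization of $-D^2$.

On the connected set $\R^2\setminus V$ the field $v_0-\mathcal A$ is locally square integrable and curl free, with periods in $2\pi\Z$. Thus $\nabla\omega=i(v_0-\mathcal A)\omega$ for some unimodular $\omega\in H^1_{loc}(\R^2\setminus V)$, unique up to a constant factor. The function $\psi_0=\sqrt{\rho_0}\,\omega$ is locally bounded and satisfies $D\psi_0=(\nabla\sqrt{\rho_0}+i\Lambda_0)\omega$. The points $x_j$ are therefore removable, and $\psi_0\in\mathcal H$. By uniqueness of $\omega$, the function $\psi_0$ is even or odd.

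The Galerkin method gives a solution $\psi\in L^\infty(\R;\mathcal H)$ of
\[
i\partial_t\psi=-\tfrac12D^2\psi+|\psi|^{2\gamma-2}\psi,\qquad\psi(0)=\psi_0,
\]
whose energy does not exceed the initial one. The linear flow satisfies $\|e^{itD^2/2}\|_{L^1\to L^\infty}\le C/|t|$ by \cite{FFFP}, and hence the usual Strichartz estimates \cite{KT}. The nonlinearity is Lipschitz from bounded sets of $L^{2\gamma}$ to the dual space, so these estimates give uniqueness in $L^\infty_{loc}(\R;\mathcal H)$. It follows that $\psi(t)$ has the parity of $\psi_0$. Solving backward from any time, we also see that the energy is conserved.

Set $\rho=|\psi|^2$ and $J=\operatorname{Im}(\bar\psi D\psi)$, so that $\rho$ is even and $J$ is odd. Away from the origin, $\psi$ is locally gauge equivalent to a solution of the ordinary nonlinear Schr\"odinger equation. The polar factorization of \cite{AM1,AM2} shows that $S(\rho,J)=\operatorname{Re}(\overline{D\psi}\otimes D\psi)$, so the energy of $(\rho,J)$ is that of $\psi$. It also shows that \eqref{eq:QHD} and \eqref{eq:gic} hold weakly for $x\ne0$.

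It remains to remove the origin. We multiply test functions by $\chi_r=\chi(x/r)$, where $\chi$ is radial, vanishes near $0$ and equals $1$ outside the unit ball, and we let $r\to0$. By \eqref{eq:hardy}, both $J/|x|$ and $\rho/|x|^2$ are bounded in $L^1$. This settles the continuity equation and \eqref{eq:gic}.

In the momentum equation every term vanishes by parity if the test field $\zeta$ is even in $x$. If $\zeta$ is odd, then $|\zeta|\le C|x|$, so that
\[
|\nabla(\chi_r\zeta)|\le C,\qquad|\nabla^3(\chi_r\zeta)|\le C|x|^{-2}
\]
uniformly in $r$. We conclude by dominated convergence.
\end{proof}

\end{document}
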